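\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\medskip}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Para}{\operatorname{Para}}
\newcommand{\re}{\operatorname{Re}}

\title{Paradan's wall crossing formula by inclusion--exclusion on a parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
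{\small \tableofcontents}

\section{Introduction}

Let $\Phi=[\phi_1,\ldots,\phi_N]$ be a sequence of vectors of $\Z^r$ which
spans $\R^r$ and lies in an open half space. The {\bf partition function}
$k(\Phi)(a)$ counts the solutions of $\sum_i\lambda_i\phi_i=a$ in nonnegative
integers. The nonnegative real solutions form a polytope $P(\Phi,a)$, whose
volume $\vol(\Phi)(a)$ is the continuous counterpart of $k(\Phi)(a)$. The cones
generated by fewer than $r$ of the $\phi_i$ cut $\R^r$ into chambers. On a
chamber $\cc$, the volume is given by a polynomial $v(\Phi,\cc)$ and the
partition function by a quasi-polynomial $k(\Phi,\cc)$.

Paradan (\cite{Par}, Theorem 5.2) found how $k(\Phi,\cc)$ changes from one
chamber to the next: the jump is a convolution involving the partition function
of the vectors in the separating wall. Boysal and Vergne \cite{BV} turned this
convolution, and its analogue for volumes, into residues in one variable. The
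purpose of this note is a short proof of their theorem, which we now state.

Suppose that one passes from a chamber $\cc_2$ to a chamber $\cc_1$ across a
wall $W$. Let $E$ be the primitive equation of $W$ which is positive on the side
of $\cc_1$. Put $\Phi_0=\Phi\cap W$ and $\Psi=\Phi\setminus\Phi_0$, and let
$\cc_{12}\subset W$ be the chamber of $\Phi_0$ in which the crossing takes
place. Volumes are normalized by the lattices $\Z^r$ and $\Z^r\cap W$.

\begin{theorem}[Boysal--Vergne]\label{main}\mbox{}
\begin{itemize}
\item If the polynomial $V_{12}$ on $\R^r$ extends $v(\Phi_0,\cc_{12})$, then,
for $a\in\R^r$,
$$v(\Phi,\cc_1)(a)-v(\Phi,\cc_2)(a)=\Res_{z=0}\left(V_{12}(\partial_x)\cdot
\frac{e^{\la a,x+zE\ra}}{\prod_{\psi\in\Psi}\la\psi,x+zE\ra}\right)_{x=0}.$$
\item If $\Phi$ is unimodular and the polynomial $K_{12}$ on $\R^r$ extends
$k(\Phi_0,\cc_{12})$, then, for $a\in\R^r$,
$$k(\Phi,\cc_1)(a)-k(\Phi,\cc_2)(a)=\Res_{z=0}\left(K_{12}(\partial_x)\cdot
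\frac{e^{\la a,x+zE\ra}}{\prod_{\psi\in\Psi}(1-e^{-\la\psi,x+zE\ra})}\right)_{x=0}.$$
\item If $\Phi$ is arbitrary and the quasi-polynomial
$\sum_y e^{2i\pi\la a,y\ra}Q_y(a)$ on $\Z^r$ extends $k(\Phi_0,\cc_{12})$, then,
for $a\in\Z^r$, the jump $k(\Phi,\cc_1)(a)-k(\Phi,\cc_2)(a)$ equals
$$\sum_y\sum_{G\in\R/\Z}\Res_{z=2i\pi G}\left(Q_y(\partial_x)\cdot
\frac{e^{\la a,x+2i\pi y+zE\ra}}
{\prod_{\psi\in\Psi}(1-e^{-\la\psi,x+2i\pi y+zE\ra})}\right)_{x=0}.$$
\end{itemize}
\end{theorem}

Paradan derived the convolution formula from Hamiltonian geometry. The proof in
\cite{BV} is an induction on $N$, which compares the differential or difference
equations satisfied by the two sides and then their values on $W$. De Concini,
Procesi and Vergne \cite{DPV} deduce the convolution formula from a decomposition
of $k(\Phi)$ indexed by all the subspaces spanned by parts of $\Phi$. Berline
and Vergne \cite{BeV} deduce it from the Brianchon--Gram and Lawrence--Varchenko
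decompositions of a polytope. These last two methods also give more than the
jump, for instance quasi-polynomiality on enlarged chambers.

Our proof is a single inclusion--exclusion. Take a parallelepiped with edges
parallel to the vectors of $\Psi$, having {\bf one vertex $a$ in $\cc_1$ and all
the others in $\cc_2$}, and form the alternating sum of $k(\Phi)$ over its
vertices. The same sum for $k(\Phi,\cc_2)$ is zero, so the result is the jump at
$a$. On the other hand, the alternating sum telescopes to the sum of $k(\Phi_0)$
over the section of the parallelepiped by $W$. As $W$ cuts off only one vertex,
this section is a simplex, and the sum over it is Paradan's convolution. The
argument needs no induction, no decomposition theorem and no information on the
boundaries of chambers. It treats the volume and the partition function,
unimodular or not, at the same time. The only result we quote is the existence
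of $v(\Phi,\cc)$ and $k(\Phi,\cc)$, which the statement presupposes.

The tools are known ones. Products of difference operators over the complement
of a wall go back to Dahmen and Micchelli \cite{DM} and are central in
\cite{DPV}. Lemma \ref{box} is a variant of the usual passage from truncated
powers to box splines \cite{BHR}, with the vectors polarized as in \cite{Par}.
Proposition \ref{res} is due to \cite{BV}. We reprove it by their method of
Laplace transforms, shortened by fixing $a$ and differentiating before
inverting. The step that we have not found in the literature is the use of a
parallelepiped with a single vertex across the wall.

\subsection*{List of Notations}
\[\begin{array}{ll}
V,\ U &\mbox{dual real vector spaces of dimension $r$; $a\in V$, $x\in U$.}\\
\Gamma &\mbox{lattice of $V$ containing the sequence $\Phi$.}\\
W,\ E,\ h &\mbox{a wall, its primitive equation, the height $h(a)=\la a,E\ra$.}\\
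V^+,\ V^- &\mbox{the half spaces $h>0$ and $h<0$.}\\
\Phi_0,\ \Psi^{\pm} &\mbox{$\Phi\cap W$ and $\Phi\cap V^{\pm}$;
 $\Psi=\Psi^+\cup\Psi^-$; $\epsilon=(-1)^{|\Psi^-|}$.}\\
\psi^+ &\mbox{whichever of $\psi,-\psi$ lies in $V^+$.}\\
A &\mbox{the map $\R^\Psi\to V$, $At=\sum_\psi t_\psi\psi$.}\\
O &\mbox{the orthant $t_\psi\geq 0$ for $\psi\in\Psi^+$, $t_\psi<0$ for $\psi\in\Psi^-$.}\\
H_s,\ \mu_s &\mbox{the hyperplane $h(At)=s$; its Lebesgue or counting measure.}\\
\nabla_M &\mbox{alternating sum over a parallelepiped with edges $-M\psi^+$.}
\end{array}\]

\section{Partition functions}

\subsection{Definitions and chambers}

Let $V$ be a real vector space of dimension $r$, with dual $U$, a lattice
$\Gamma$ and a Lebesgue measure $da$. Let $\Phi=[\phi_1,\ldots,\phi_N]$ be a
sequence in $\Gamma$, repetitions allowed, which spans $V$ and lies in an open
half space. It need not generate $\Gamma$. It is {\em unimodular} if every basis
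of $V$ taken from $\Phi$ is a basis of $\Gamma$. Put
$$P(\Phi,a)=\Big\{\lambda\in\R_{\geq0}^N\ \Big|\ \sum_i\lambda_i\phi_i=a\Big\}.$$
We write $k(\Phi)(a)$ for the number of integral points of $P(\Phi,a)$, and
$\vol(\Phi)(a)$ for its volume with respect to the quotient measure
$d\lambda/da$.

A {\em wall} is a hyperplane spanned by elements of $\Phi$. Remove from $V$ the
closed cones generated by fewer than $r$ elements of $\Phi$; each of them lies
in a wall. The connected components of what remains are the {\em chambers}. They
are open cones, and the exterior of the cone generated by $\Phi$ is one of them.

A {\em quasi-polynomial} on $\Gamma$ is a finite sum $Q=\sum_y e_yQ_y$, where
the $y\in U$ are rational, $e_y(a)=e^{2i\pi\la a,y\ra}$, and the $Q_y$ are
polynomials on $V$. Call a subset of $V$ {\em thick} if it contains balls of
arbitrarily large radius. A polynomial is determined by its values on a thick
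set, and a quasi-polynomial by its values at the lattice points of a thick set.
Indeed, the latter is a polynomial on each coset of some $m\Gamma$, and the
thick set contains arbitrarily large grids of that coset.

We use the following classical fact (\cite{DM}, \cite{St}, \cite{BrV}; see also
\cite{SV}).

\begin{proposition}\label{chambers}
For each chamber $\cc$, there are a polynomial $v(\Phi,\cc)$ equal to
$\vol(\Phi)$ on $\cc$ and a quasi-polynomial $k(\Phi,\cc)$ equal to $k(\Phi)$ on
$\cc\cap\Gamma$. If $\Phi$ is unimodular, $k(\Phi,\cc)$ is a polynomial.
\end{proposition}

\subsection{Alternating sums over a parallelepiped}\label{sec:box}

Fix a wall $W$ and an equation $E\in U$ of $W$ such that $h(a)=\la a,E\ra$ maps
$\Gamma$ onto $\Z$. Let $V^\pm$, $\Phi_0$, $\Psi^\pm$, $\Psi$, $\epsilon$ and
$\psi^+$ be as in the list of notations. The sequence $\Psi$ is not empty, and
$h(\psi^+)\geq1$ for $\psi\in\Psi$. We equip $W$ with the lattice $\Gamma\cap W$
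and with the measure $dw$ such that $da=dw\,dh$. (For $r=1$, the point $W$ is
the only chamber of the empty sequence $\Phi_0$.)

For $t\in\R^\Psi$, put $At=\sum_\psi t_\psi\psi$, and let
$H_s=\{t\,|\,h(At)=s\}$. Thus $a-At\in W$ exactly when $t\in H_{h(a)}$. We treat
two cases with one notation.
\begin{itemize}
\item {\em Continuous case.} Here $a\in V$, $f=\vol(\Phi)$, $f_0=\vol(\Phi_0)$,
and $\mu_s$ is the Lebesgue measure on $H_s$ such that $dt=d\mu_s\,ds$.
\item {\em Discrete case.} Here $a\in\Gamma$, $f=k(\Phi)$, $f_0=k(\Phi_0)$, and
$\mu_s$ is the counting measure of $H_s\cap\Z^\Psi$.
\end{itemize}
Sort the points of $P(\Phi,a)$ by their coordinates $t$ along $\Psi$. The other
coordinates range over $P(\Phi_0,a-At)$, so that, in both cases, Fubini's
theorem gives
\begin{equation}\label{fubini}
f(a)=\int_{t\geq0}f_0(a-At)\,d\mu_{h(a)}(t).
\end{equation}

Consider the orthant
$$O=\{t\in\R^\Psi\,|\ t_\psi\geq0\mbox{ for }\psi\in\Psi^+,\
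t_\psi<0\mbox{ for }\psi\in\Psi^-\}.$$
Its sections $O\cap H_s$, $s>0$, are half open simplices, since
\begin{equation}\label{height}
h(At)=\sum_{\psi\in\Psi}|t_\psi|\,h(\psi^+)\geq\max_{\psi\in\Psi}|t_\psi|
\qquad\mbox{for }t\in O.
\end{equation}
For a positive integer $M$ and a function $g$ on $V$ or $\Gamma$, define
$$\nabla_Mg(a)=\sum_{J\subset\Psi}(-1)^{|J|}\,g\Big(a-M\sum_{\psi\in J}\psi^+\Big).$$
We call the $2^{|\Psi|}$ arguments of $g$ the vertices. They are the images of
the vertices of a cube of $\R^\Psi$, and need not be distinct.

\begin{lemma}\label{box}
In both cases,
$$\nabla_Mf(a)=\epsilon\int_{O\cap[-M,M)^\Psi}f_0(a-At)\,d\mu_{h(a)}(t).$$
\end{lemma}

\begin{proof}
For $m\in\Z^\Psi$, translating $t$ by $m$ in (\ref{fubini}) gives
$$f(a-Am)=\int\prod_{\psi\in\Psi}{\bf 1}_{[m_\psi,\infty)}(t_\psi)\;
f_0(a-At)\,d\mu_{h(a)}(t).$$
In the alternating sum, the factor indexed by $\psi$ therefore becomes
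${\bf 1}_{[0,\infty)}-{\bf 1}_{[M,\infty)}={\bf 1}_{[0,M)}$ if $\psi\in\Psi^+$,
and ${\bf 1}_{[0,\infty)}-{\bf 1}_{[-M,\infty)}=-{\bf 1}_{[-M,0)}$ if
$\psi\in\Psi^-$.
\end{proof}

\section{Two residue formulae}

For a polynomial $P$ on $V$ and a quasi-polynomial $Q=\sum_ye_yQ_y$ on $\Gamma$,
consider the following meromorphic functions of $z$:
\begin{align*}
F(a,z)&=\left(P(\partial_x)\cdot
\frac{e^{\la a,x+zE\ra}}{\prod_{\psi\in\Psi}\la\psi,x+zE\ra}\right)_{x=0},
&&a\in V,\\
F_y(a,z)&=\left(Q_y(\partial_x)\cdot
\frac{e^{\la a,x+2i\pi y+zE\ra}}
{\prod_{\psi\in\Psi}(1-e^{-\la\psi,x+2i\pi y+zE\ra})}\right)_{x=0},
&&a\in\Gamma.
\end{align*}
The second is a rational function of $e^z$. It can have a pole only at points
$z=2i\pi G$ such that $\la\psi,y\ra+Gh(\psi)\in\Z$ for some $\psi\in\Psi$. These
numbers $G$ are rational, and there are finitely many of them modulo $\Z$.

\begin{definition}
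We set
\begin{itemize}
\item $\Pol(P,\Psi,E)(a)=\Res_{z=0}F(a,z)$,
\item $\Para(Q,\Psi,E)(a)=\sum_y\sum_{G\in\R/\Z}\Res_{z=2i\pi G}F_y(a,z)$.
\end{itemize}
\end{definition}

These are the functions of the same names in \cite{BV}, where the inner sum is
indexed by $g=y+GE$. By the Leibniz rule, $\Pol(P,\Psi,E)$ is a polynomial in
$a$, and the residue of $F_y$ at $2i\pi G$ is $e_{y+GE}(a)$ times a polynomial
in $a$. Hence $\Para(Q,\Psi,E)$ is a quasi-polynomial.

\begin{proposition}\label{res}
Assume $h(a)>0$.
\begin{itemize}
\item In the continuous case,
$\Pol(P,\Psi,E)(a)=\epsilon\int_OP(a-At)\,d\mu_{h(a)}(t)$.
\item In the discrete case,
$\Para(Q,\Psi,E)(a)=\epsilon\int_OQ(a-At)\,d\mu_{h(a)}(t)$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep $a$ fixed. Let $\xi\in U\otimes\C$ satisfy $\re\la\psi^+,\xi\ra>0$ for
all $\psi\in\Psi$. Integrating or summing one coordinate at a time, we find
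\begin{align}
\epsilon\int_Oe^{\la a-At,\xi\ra}dt
&=\frac{e^{\la a,\xi\ra}}{\prod_{\psi\in\Psi}\la\psi,\xi\ra},\label{lapc}\\
\epsilon\sum_{t\in O\cap\Z^\Psi}e^{\la a-At,\xi\ra}
&=\frac{e^{\la a,\xi\ra}}{\prod_{\psi\in\Psi}(1-e^{-\la\psi,\xi\ra})}.\label{lapd}
\end{align}
The convergence is locally uniform, so we may differentiate in $\xi$ under the
integral and the sum.

In the continuous case, put $S(s)=\epsilon\int_OP(a-At)\,d\mu_s(t)$ for $s>0$.
The substitution $t=st'$ shows that $S$ is a polynomial, say
$S(s)=\sum_jc_js^j/j!$. Applying $P(\partial_\xi)$ to (\ref{lapc}) at $\xi=zE$,
$z>0$, gives
$$F(a,z)=\int_0^\infty S(s)e^{(h(a)-s)z}ds=e^{h(a)z}\sum_jc_jz^{-j-1}.$$
The residue at $z=0$ is $S(h(a))$, as claimed.

In the discrete case, we may assume $Q=e_yQ_y$. Put
$S(s)=\epsilon\int_OQ(a-At)\,d\mu_s(t)$ for $s\in\Z$, and write $F_y(a,z)=R(u)$
with $u=e^z$ and $R$ rational. Applying $Q_y(\partial_\xi)$ to (\ref{lapd}) at
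$\xi=2i\pi y+zE$, $\re z>0$, gives
$$R(u)=\sum_{s\geq0}S(s)\,u^{h(a)-s}\qquad\mbox{for }|u|>1.$$
So the form $R(u)\,du/u=F_y(a,z)\,dz$ has residue $-S(h(a))$ at $u=\infty$. The
function $1/(1-e^{-\zeta})$ and each of its derivatives are bounded on
$|\re\zeta|\geq1$. Hence $R(u)u^{-h(a)}$ is bounded near $u=0$, and the form has
no pole there. By the residue theorem, its residues on $\C^*$ add up to
$S(h(a))$.
\end{proof}

\section{Wall crossing formula for the volume and the partition function}

\subsection{Adjacent chambers}

Two distinct chambers $\cc_1,\cc_2$ are {\em adjacent along $W$} if
$\overline{\cc_1}\cap\overline{\cc_2}\cap W$ has non empty interior in $W$.
Either of them may be the exterior chamber. Let $\cc_{12}$ be a chamber of
$\Phi_0$ which meets this interior. Choose a point $b\in\cc_{12}$ in this
interior, lying on no wall other than $W$, and an open ball $B$ centered at $b$,
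so small that it meets no other wall and that $B\cap W\subset\cc_{12}$. Each half
ball $B\cap V^\pm$ lies in one chamber. As $\cc_1$ and $\cc_2$ are open and meet
$B$, they are these two chambers. We say that $E$ is positive on the side of
$\cc_1$ if
\begin{equation}\label{ball}
B\cap V^+\subset\cc_1,\qquad B\cap V^-\subset\cc_2,\qquad B\cap W\subset\cc_{12}.
\end{equation}
Since chambers are cones, (\ref{ball}) then holds for every dilate $\rho B$,
$\rho>0$.

\subsection{The jump}

In either case of Section \ref{sec:box}, let $f_1$, $f_2$, $f_{12}$ be the
polynomials or quasi-polynomials which give $f$ on $\cc_1$, $f$ on $\cc_2$, and
$f_0$ on $\cc_{12}$.

\begin{theorem}\label{jump}
Assume that $E$ is positive on the side of $\cc_1$. Let $P$ be a polynomial on
$V$ extending $v(\Phi_0,\cc_{12})$, and $Q$ a quasi-polynomial on $\Gamma$
extending $k(\Phi_0,\cc_{12})$. Then
\begin{equation}\label{jumpres}
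\begin{aligned}
v(\Phi,\cc_1)-v(\Phi,\cc_2)&=\Pol(P,\Psi,E),\\
k(\Phi,\cc_1)-k(\Phi,\cc_2)&=\Para(Q,\Psi,E).
\end{aligned}
\end{equation}
Moreover, in both cases, we have for $h(a)>0$
\begin{equation}\label{jumpconv}
f_1(a)-f_2(a)=\epsilon\int_Of_{12}(a-At)\,d\mu_{h(a)}(t).
\end{equation}
\end{theorem}

\begin{proof}
Let $Z=A([-1,1]^\Psi)$, and let $M$ be a positive integer. The vertices
occurring in $\nabla_Mg(a)$ lie in $a+MZ$.

We first show that $\nabla_Mf_2=0$. If $h(a)<0$, then $O\cap H_{h(a)}$ is empty
by (\ref{height}), so $\nabla_Mf(a)=0$ by Lemma \ref{box}. Hence
$\nabla_Mf_2(a)=\nabla_Mf(a)=0$ whenever $a+MZ\subset\cc_2\cap V^-$. This
condition defines a thick set, because $\cc_2\cap V^-$ is a non empty open cone.
Thus the (quasi-)polynomial $\nabla_Mf_2$ vanishes identically.

Next we place the parallelepiped. After dilating $B$ and its center $b$, we may
assume $b+Z\subset B$. The open set
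$$\Omega=\{a\in V\,|\ 0<h(a)<1,\ a+Z\subset B\}$$
contains the points of $V^+$ close to $b$, so it is not empty. Let
$a\in M\Omega$, that is, $0<h(a)<M$ and $a+MZ\subset MB$. By (\ref{ball}), the
vertex $a$ lies in $\cc_1$. Every vertex with $J\neq\emptyset$ has height at
most $h(a)-M<0$, so it lies in $\cc_2$, where $f-f_2$ vanishes. Therefore
$$f_1(a)-f_2(a)=\nabla_M(f-f_2)(a)=\nabla_Mf(a).$$
We evaluate the last term by Lemma \ref{box}. For $t\in O\cap H_{h(a)}$,
inequality (\ref{height}) gives $|t_\psi|<M$ for all $\psi$. So the condition
$t\in[-M,M)^\Psi$ is automatic, and $a-At$ lies in $MB\cap W\subset\cc_{12}$,
where $f_0=f_{12}$. This proves (\ref{jumpconv}) on $M\Omega$.

By Proposition \ref{res}, the equalities (\ref{jumpres}) thus hold on
$\bigcup_{M\geq1}M\Omega$ (at its lattice points, in the discrete case). This set
is thick, so they hold everywhere. The same proposition now gives
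(\ref{jumpconv}) whenever $h(a)>0$.
\end{proof}

This proves the first and third parts of Theorem \ref{main}. Suppose now that
$\Phi$ is unimodular. A basis of $W$ taken from $\Phi_0$, together with any
$\psi\in\Psi$, is a basis of $\Gamma$. Hence $\Phi_0$ is unimodular in
$\Gamma\cap W$, and $h(\psi)=\pm1$. For $Q=K_{12}$, only $y=0$ occurs, and only
$G=0$ can give a pole. So the second formula of Theorem \ref{main} holds on
$\Gamma$. Both sides are polynomials, so it holds on $V$. The proof of Theorem
\ref{main} is complete.

\begin{remark}\rm
The volume formula holds for any equation $E$ of $W$ which is positive on the
side of $\cc_1$, provided that $da=dw\,dh$. Indeed, replacing $E$ by $cE$, $c>0$,
multiplies $v(\Phi_0,\cc_{12})$ by $c$, while the substitution $z\mapsto cz$
divides the residue by $c$.
\end{remark}

\begin{remark}\rm
Put $K^+(\gamma)=\epsilon\,|\{t\in O\cap\Z^\Psi\,|\,At=\gamma\}|$, and define
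$K^-$ in the same way from $-E$. In the discrete case, the right hand side of
(\ref{jumpconv}) is the convolution $(K^+*f_{12})(a)$. Let
$d^\pm=\sum_{\psi\in\Psi^\pm}h(\psi^+)$. In the proof of Proposition \ref{res},
the factor indexed by $\psi\in\Psi^+$ and its $x$-derivatives vanish to order at
least $h(\psi)$ at $u=0$. So that proof, and with it (\ref{jumpconv}), is valid
for $h(a)>-d^+$, and $K^-*f_{12}$ vanishes in this range. Exchanging the two
chambers takes care of the range $h(a)<d^-$. The two ranges cover $\Gamma$, and
we obtain Paradan's formula on the whole lattice:
$$k(\Phi,\cc_1)-k(\Phi,\cc_2)=(K^+-K^-)*k(\Phi_0,\cc_{12}).$$
\end{remark}

\section{Some examples}

We take $\Gamma=\Z^r$ with its basis $(e_i)$ and the standard measure, and we
write $n=h(a)$. The last two examples recover jumps computed by residues in
\cite{BV}.

\begin{example}\rm
(Type $A_2$.) Let $\Phi=[e_1,e_2,e_1+e_2]$ and $n=a_1-a_2$. The partition
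function is $a_2+1$ on $\cc_1=\{a_1>a_2>0\}$ and $a_1+1$ on
$\cc_2=\{a_2>a_1>0\}$. If $0<n<M<a_1$, then $a\in\cc_1$, while $a-Me_1$,
$a+Me_2$ and $a-Me_1+Me_2$ lie in $\cc_2$. The alternating sum is
$$(a_2+1)-(a_1-M+1)-(a_1+1)+(a_1-M+1)=-n,$$
which is the jump. On the other side, $\epsilon=-1$, $f_{12}=1$, and the segment
$t_1\geq0$, $t_2<0$, $t_1-t_2=n$ has $n$ integral points.
\end{example}

\begin{example}\rm
(Type $B_2$.) Let $\Phi=[e_1,e_2,e_1+e_2,e_1-e_2]$ and $n=a_1-a_2$. We cross the
ray through $e_1+e_2$. Here $\Psi^+=[e_1,e_1-e_2]$, $\Psi^-=[e_2]$, and
$f_{12}=1$ in both cases. For $n>0$, the simplex is the triangle $p+2q+l=n$, with
$p,q\geq0$ and $l>0$. Its measure is $n^2/4$, and it has
$\lfloor(n+1)^2/4\rfloor$ integral points. Hence
$$v(\Phi,\cc_1)-v(\Phi,\cc_2)=-\frac{n^2}{4},\qquad
k(\Phi,\cc_1)-k(\Phi,\cc_2)=-\frac{2n^2+4n+1}{8}+\frac{(-1)^n}{8}.$$
The last two terms are the residues at $z=0$ and $z=i\pi$.
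\end{example}

\begin{example}\rm
(Type $A_3$.) Let $\Phi=[e_1,e_2,e_3,e_1-e_2,e_1-e_3,e_2-e_3]$ and $n=a_3$. We
cross the open cone $\cc_{12}$ generated by $e_1$ and $e_1-e_2$, for which
$k(\Phi_0,\cc_{12})=a_1+a_2+1$. Here $\Psi^+=[e_3]$ and
$\Psi^-=[e_1-e_3,e_2-e_3]$. The points $a-At$ are the points $(a_1+p,a_2+q,0)$
with $p,q\geq1$ and $p+q\leq n$. So the jump of the partition function is
$$\sum_{p,q\geq1,\ p+q\leq n}(a_1+a_2+1+p+q)=\frac16\,n(n-1)(3a_1+3a_2+2n+5).$$
\end{example}

\end{document}
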